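\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calV}{{\mathcal V}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Conics with prescribed contact to a hypersurface]{The number of conics with prescribed contact to a given hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y\subset\PP^n$ be a general hypersurface of degree $d$. We give an explicit formula for the number of smooth conics that meet $Y$ with prescribed contact orders. It holds for all $n$, all $d$ and all contact orders, and contains Gathmann's count of the conics 5-fold tangent to a plane curve as a special case. The main step is to determine, with multiplicities, what becomes of a contact condition when the conic collapses to a double line. As examples we count the conics 8-fold tangent to a surface in $\PP^3$, and those having maximal contact with it. We apply the first count to the octic double solid.
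\end{abstract}

\maketitle

Let $Y\subset\PP^n$, $n\ge2$, be a general complex hypersurface of degree $d\ge1$, and let $\mu=(m_1,\dots,m_t)$ be a partition of $2d$. A smooth conic has \emph{type $\mu$} if $Y$ cuts out on it a divisor $\sum m_ix_i$ with distinct points $x_i$. Conics depend on $3n-1$ parameters, and having type $\mu$ imposes $c=2d-t$ conditions. Assume that $\kappa=3n-1-c\ge0$. We want to find the number $N_\mu$ of conics of type $\mu$ that meet $\kappa$ general linear subspaces of codimension 2.

For plane curves such questions go back to Zeuthen \cite{Z} and Cayley \cite{C}. The case of five simple tangencies was taken up by Vainsencher \cite{V} and settled by Gathmann \cite{G}, who proved that for $d\ge5$ the answer is
\[ \tfrac1{5!}\,d(d-3)(d-4)(d^7+12d^6-18d^5-540d^4+251d^3+5712d^2-1458d-14580). \]
He starts from a relative Gromov-Witten invariant and subtracts the contributions of two kinds of double covers of bitangents, each found by its own local calculation. Muratore \cite{M} treated sextactic conics in the same way. He also computed the virtual number of conics of maximal contact with a surface in $\PP^3$, but left the double cover correction open. As $n$ and the $m_i$ grow, the double covers come in more and more families of positive dimension. Results in all dimensions are available for \emph{lines} with prescribed contact \cite{FJ}, \cite{R}, and for conics \emph{contained} in $Y$ \cite{JNS}, \cite{HT}.

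In this paper we solve the contact problem for conics in general. Our main result, theorem \ref{main}, expresses $N_\mu$ as an explicit finite sum \emph{for every $n$, $d$ and $\mu$}. If the parts $m_i\ge2$ are fixed, then $N_\mu$ is a polynomial in $d$ for $d\ge c$, and proposition \ref{poly} gives a generating series for these polynomials. For the conics $(3n-1)$-fold tangent to $Y$, the direct generalization of Gathmann's problem, the series is elementary (corollary \ref{simple}). For instance, the number of conics 8-fold tangent to a general surface of degree $d\ge8$ in $\PP^3$ is
\begin{equation}\label{eight}
\begin{aligned}
 &\frac{d(d-4)(d-5)(d-6)(d-7)}{10080}\,\bigl(23d^{11}+50d^{10}-3549d^9-6274d^8\\
 &\qquad+188201d^7+311206d^6-3822999d^5-9601934d^4\\
 &\qquad+31857728d^3+88251336d^2+67619460d-445135320\bigr).
\end{aligned}
\end{equation}
The number of conics having a point of contact of order 9 with it, the case left open in \cite{M}, is
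\begin{equation}\label{nine}
 3d\,(d-4)\,(1633d-3216).
\end{equation}
We do not treat rational curves of degree 3 or more; our method uses that a conic has only two sheets over a line.

No virtual classes are needed. We close up the locus of pairs consisting of a conic and a section of $\calO(d)$ of type $\mu$ on it, and determine the boundary of this closure. Over a double line a section has the form $F_0+xF_1$, where $F_0$ and $F_1$ are binary forms. A logarithmic derivative bounds the poles of $F_1/F_0$, and this bound forces the components on which $F_0\neq0$ to be swept out by linear spaces. Their multiplicities are products of universal local numbers. These numbers, and the class of the remaining components, can be read off from the fact that specialization preserves equivariant classes. The use of Bott's formula follows Ellingsrud and Str{\o}mme \cite{ES}, and the use of equivariant classes of coincident root loci follows \cite{FNR} and \cite{FJ}.

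Section \ref{sec-cycle} reduces the problem to three torus fixed points and deals with the line pairs. Sections \ref{sec-components} and \ref{sec-mult} find the components over the double lines and their multiplicities, which completes the proof of theorem \ref{main}. The polynomial formulas are derived in section \ref{sec-poly}, and section \ref{sec-octic} concerns the octic double solid.

\section{The cycle of conics with given contact}\label{sec-cycle}

We write $I=\{1,\dots,t\}$ and $m_A=\sum_{i\in A}m_i$ for $A\subset I$. The group of permutations of $I$ preserving the $m_i$ is $\Aut\mu$.

The Hilbert scheme of conics in $\PP^n$ is a $\PP^5$-bundle over the Grassmannian of planes. Blowing up the double lines gives the smooth variety $M$ of complete conics. Let $E$ be the vector bundle of rank $2d+1$ on $M$ with fibers $H^0(C,\calO_C(d))$. It is generated by the forms of degree $d$ on $\PP^n$.

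\begin{definition}
Let $X^\circ\subset E$ be the set of sections on smooth conics whose divisor has type $\mu$. Its closure $X$ is irreducible of codimension $c$, and has a class $[X]\in A^c(E)=A^c(M)$. We put $\tilde X=|\Aut\mu|\cdot X$. This is the cycle obtained by labeling the points $x_i$ and pushing forward.
\end{definition}

\begin{lemma}\label{enum}
If $\kappa<0$ there is no conic of type $\mu$. Otherwise $N_\mu$ is finite and equal to $\int_M[X]\,\nu^\kappa$, where $\nu$ is the class of the conics meeting a linear space of codimension 2.
\end{lemma}

\begin{proof}
The map $M\times H^0(\PP^n,\calO(d))\to E$ is a surjection of vector bundles. So the inverse image of $X$ is integral of codimension $c$, and that of $X\setminus X^\circ$ has smaller dimension. Hence the fiber over a general form is empty or reduced of pure dimension $\kappa$, it has class $[X]$, and the conics of type $\mu$ are dense in it. No conic meets all linear spaces of codimension 2, so $\kappa$ general such conditions avoid the boundary of this fiber. The intersection is transverse by Kleiman's theorem, as the smooth conics form a homogeneous space.
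\end{proof}

\begin{remark}\label{equi}
We recall some equivariant intersection theory from \cite{Br} and \cite{EG}. Let $U$ and $V$ be representations of a torus with non-zero weights, where $U=0$ is allowed, and let $e(\cdot)$ denote the product of the weights. An invariant cycle $W$ in $U\times V$ has a class $[W]$, which is a polynomial in the weights. We put $\langle W\rangle=[W]/e(V)$.
\begin{enumerate}
\item $\langle W\rangle$ does not change on passing to a flat limit of invariant cycles. If $W$ is equidimensional over $U$, it can be computed from the fiber cycle over $0$.
\item Let $B$ be smooth and equivariantly proper over $U$, with finitely many fixed points. If $W$ is the push-forward of an invariant subbundle $\calV\subset B\times V$, then
\[ \langle W\rangle=\sum_{b\text{ fixed}}\frac{e(U)}{e(T_bB)\,e(\calV_b)}. \]
\end{enumerate}
\end{remark}

Give the coordinates of $\PP^n$ the weights $\lambda_0,\dots,\lambda_n$. Consider a coordinate plane, with coordinates $x,y,z$ of weights $\alpha,\beta,\gamma$, and put $\tau=\gamma-\beta$. Near the double line $x^2=0$ the complete conics in this plane are
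\begin{equation}\label{chart}
 (x+u_1y+u_2z)^2=\eta\,q(y,z),
\end{equation}
where the binary quadric $q$ runs through an affine chart of $\PP^2$ and $\eta=0$ is the exceptional divisor. Up to permutation of the coordinates there are three fixed points: the line pair $xy=0$, and the double line $x^2=0$ with $q=q_o:=y^oz^{2-o}$ for $o=1,2$. Let $\chi_0,\chi_1,\chi_2$ be the restrictions of the equivariant class of $X$ to these three points. They are polynomials in $\alpha,\beta,\gamma$ and do not depend on $n$.

\begin{proposition}\label{bott}
We have
\begin{equation}\label{sum}
 N_\mu=\sum_{0\le i<j<k\le n}\ \frac{P(\lambda_i,\lambda_j,\lambda_k)}{\prod_{l\ne i,j,k}(\lambda_i-\lambda_l)(\lambda_j-\lambda_l)(\lambda_k-\lambda_l)},
\end{equation}
where the symmetric polynomial $P$ is the sum, over the six permutations of $\alpha,\beta,\gamma$, of
\begin{multline*}
 -\frac{(\alpha+\beta+2\gamma)^\kappa\,\chi_0}{2(\alpha-\beta)^2(\gamma-\alpha)(\gamma-\beta)(2\gamma-\alpha-\beta)}\\
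 +\frac{(2\beta+2\gamma)^\kappa}{(\beta-\alpha)(\gamma-\alpha)(\gamma-\beta)^2}
 \left(\frac{\chi_2}{4(\beta-\alpha)}-\frac{\chi_1}{2(\beta+\gamma-2\alpha)}\right).
\end{multline*}
\end{proposition}

\begin{proof}
Apply Bott's formula \cite{EG} to lemma \ref{enum}; $P$ is the push-forward to the Grassmannian of planes. At a conic whose equation has weight $\phi$, the class $\nu$ restricts to $2(\alpha+\beta+\gamma)-\phi$. The vertical tangent weights at $xy=0$ are the weights of the other five quadratic monomials minus $\alpha+\beta$. By \eqref{chart}, they are $\beta-\alpha$, $\gamma-\alpha$, $\beta+\gamma-2\alpha$, $\tau$, $-\tau$ for $o=1$, and $\beta-\alpha$, $\gamma-\alpha$, $2(\beta-\alpha)$, $\tau$, $2\tau$ for $o=2$. Each fixed point of the first two kinds arises from two permutations.
\end{proof}

We begin with the line pair. For $m_A\le d$, consider the cycle of forms in $x,z$ that are scalar multiples of $x^{d-m_A}\prod_{i\in A}\ell_i^{m_i}$, with labeled linear forms $\ell_i$. By remark \ref{equi} (2), its value of $\langle\cdot\rangle$ is
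\[ R_A(\alpha,\gamma)=\frac1{(\gamma-\alpha)^{|A|}}\sum_{J\subset A}\frac{(-1)^{|J|}}{d\alpha+m_J(\gamma-\alpha)}. \]

\begin{lemma}\label{pair}
For the fiber of $\tilde X$ over $xy=0$, the value of $\langle\cdot\rangle$ is
\begin{multline*}
 \Lambda(\alpha,\beta,\gamma)=d\gamma\sum_{\substack{A\sqcup B=I\\ m_A=d}}R_A(\alpha,\gamma)R_B(\beta,\gamma)\\
 +\sum_{i\in I}m_i\sum_{\substack{A\sqcup B=I\setminus\{i\}\\ m_A,m_B<d}}R_A(\alpha,\gamma)R_B(\beta,\gamma).
\end{multline*}
\end{lemma}

\begin{proof}
The family $xy=\delta z^2$ is transverse to the orbit of line pairs, so we need the limit of its fibers for $\delta\to0$. This limit has pure dimension $t+1$. A section on $xy=0$ is a pair of forms $F'(x,z)$, $F''(y,z)$ with the same coefficient of $z^d$. Let $A$, $B$ and $K$ index the points $x_i$ that tend to a smooth point on $y=0$, to a smooth point on $x=0$, and to the node, respectively. Then $F'$ is a scalar multiple of $x^{d-m_A}\prod_{i\in A}\ell_i^{m_i}$, and similarly for $F''$.

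If $F''=0\neq F'$, then $m_A<d$, and such sections depend on at most $|A|+1\le t$ parameters. So $F'$ and $F''$ are generically non-zero on every component. If $K=\emptyset$, then $m_A=m_B=d$. The points $x_i$ lie in the smooth locus of the family and can be deformed freely, so this component occurs with multiplicity 1. It is cut out of a product by the condition at the node, which has weight $d\gamma$. This gives the first sum.

If $K\ne\emptyset$, then one of the two forms vanishes at the node, and hence both do. There are $|A|+|B|+2$ parameters, which forces $K=\{i\}$. Put $a=d-m_A>0$ and $b=d-m_B>0$, so that $a+b=m_i$. In the coordinates $z=1$, $x=s$, $y=\delta/s$, the sections of type $\mu$ near a general point of this locus are multiples of
\[ \prod_{j\in A}(x-a_j)^{m_j}\prod_{j\in B}(y-b_j)^{m_j}\cdot s^{-b}(s-s_0)^{m_i}. \]
The extreme terms of the last factor are $x^a$ and $\rho y^b$, where $\rho=(-s_0)^{m_i}/\delta^b$. If $\rho\ne0$ is fixed, then $|s_0|$ has the order of $|\delta|^{b/m_i}$, and the coefficients of the other monomials $x^j,y^j$ tend to $0$. For given $\rho$ and $\delta$ there are $m_i$ values of $s_0$. So the multiplicity is $m_i$, and we obtain the second sum.
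\end{proof}

\section{The components over the double lines}\label{sec-components}

Fix $o\in\{1,2\}$, and let $U$ be the affine plane of quadrics $q$ in which $q_o$ has coefficient 1. Let $L=\PP^1$ be the line with coordinates $y,z$, and let $S_k$ be the space of forms of degree $k$ on it. The conic $C_q=\{w^2=q\}$ is a reduced double cover of $L$. Sections of $\calO(d)$ on it are written uniquely as $F_0+wF_1$ with $F_0\in S_d$ and $F_1\in S_{d-1}$.

Let
\[ Z\subset U\times S_d\times S_{d-1}\times L^t \]
be the closure of the set of all $(q,F_0,F_1,p_1,\dots,p_t)$ such that $C_q$ is smooth, $F_0+wF_1$ has a divisor $\sum m_ix_i$ with distinct $x_i$, and $p_i$ is the image of $x_i$. It has dimension $t+3$. Its push-forward $X'$ to $U\times S_d\times S_{d-1}$ is the restriction of $\tilde X$ to the family $\{C_q\}$.

The parameters $u_1,u_2$ in \eqref{chart} can be removed by the group action. For $\eta=\epsilon^2$, the substitution $x=\epsilon w$ takes the conic $x^2=\eta q$ to $C_q$, and the section $F_0+xF_1$ to $F_0+w\epsilon F_1$. Hence the restriction of $\tilde X$ to $\{u_1=u_2=\eta=0\}$ is the push-forward of the cycle
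\[ Z_0=\lim_{\epsilon\to0}\{(q,F_0,F_1,p_1,\dots,p_t):(q,F_0,\epsilon F_1,p_1,\dots,p_t)\in Z\}. \]
This is the normal cone of $Z$ along the subscheme $F_1=0$; see \cite{F}, remark 5.1.1. In this section we describe its part with $F_0\ne0$. There $F_0^2$ has divisor $\sum m_ip_i$, because it is the limit of the norm $F_0^2-\epsilon^2qF_1^2$.

\begin{lemma}\label{pole}
Consider a point of $Z_0$ with $F_0\ne0$. Suppose that exactly $r\ge1$ of the $p_i$ are equal to $p$, and that $q$ vanishes to order $v$ at $p$. Then $g=F_1/F_0$ has a pole of order at most $r-1+v$ at $p$.
\end{lemma}

\begin{proof}
Choose an affine coordinate $y$ on $L$ in which all $p_i$ are finite. We have
\[ \frac w{2\epsilon}\,\frac d{dy}\log\frac{F_0+\epsilon wF_1}{F_0-\epsilon wF_1}
 =\frac{q(F_0F_1'-F_0'F_1)+\frac12q'F_0F_1}{F_0^2-\epsilon^2qF_1^2}. \]
At a general point of the family defining $Z_0$, the left side shows that this function has only simple poles, located at the $p_i$. So the denominator on the right divides $\prod_i(y-p_i)$ times the numerator. This persists in the limit, and therefore
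\[ \prod_i(y-p_i)\cdot\bigl(qg'+\tfrac12q'g\bigr) \]
is a polynomial. If $g$ has a pole of order $k\ge1$ at $p$ and $k\ne v/2$, then $qg'+\frac12q'g$ has a pole of order exactly $k+1-v$, so $k\le r-1+v$. The only remaining case is $v=2$, $k=1$, where the bound is clear.
\end{proof}

\begin{definition}
A \emph{pattern} $\Gamma$ is a decomposition of $I$ into disjoint blocks. It consists of $k\ge0$ non-empty blocks of order $0$, together with either
\begin{enumerate}
\item[(a)] an unordered pair of blocks of order $1$, which may be empty, or
\item[(b)] one non-empty block of order $2$.
\end{enumerate}
The \emph{stratum} of $\Gamma$ in $U\times L^t$ is defined as follows. All $p_i$ in a block $B$ are equal to one point $p_B$, the points $p_B$ are distinct, and $q$ vanishes at $p_B$ exactly to the order $v_B$ of the block. On the stratum we put
\[ D_\Gamma=\sum_B(|B|-1+v_B)\,p_B. \]
\end{definition}

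\begin{lemma}\label{comp}
There are integers $\omega_v(B)\ge0$, depending only on $v\in\{0,1,2\}$ and the multiset $(m_i)_{i\in B}$, such that on the open set $F_0\ne0$
\[ Z_0=\sum_\Gamma\ \prod_{B\in\Gamma}\omega_{v_B}(B)\cdot[Z_\Gamma]. \]
Here $Z_\Gamma$ is the closure of the set of points over the stratum of $\Gamma$ at which $F_0$ has divisor $\frac12\sum m_Bp_B$ and $F_1/F_0\in H^0(L,\calO(-1)(D_\Gamma))$. We have $\omega_1(\emptyset)=1$, and
\begin{equation}\label{bound}
 \omega_v(B)=0\quad\text{unless $m_B$ is even and }|B|-1+v\le m_B/2.
\end{equation}
\end{lemma}

\begin{proof}
In case (a) the stratum has dimension $k+2$ and $\deg D_\Gamma=t-k$. In case (b) these numbers are $k+1$ and $t-k+1$. We have $h^0(\calO(-1)(D_\Gamma))=\deg D_\Gamma$, and the scaling of $F_0$ adds one parameter. So in both cases lemma \ref{pole} confines the part of $Z_0$ over the stratum to an irreducible variety of dimension $t+3$. The only points of $U\times L^t$ outside these strata are those where $q$ has a double root that is none of the $p_i$. Over them the same count gives dimension at most $t+2$. As $Z_0$ has pure dimension $t+3$, its components are among the $Z_\Gamma$. If $Z_\Gamma$ occurs, then all $m_B$ are even and $D_\Gamma\le\operatorname{div}F_0$, since $F_1$ has no poles.

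It remains to factor the multiplicities. Take a point of $Z$ over the stratum with $F_1=0$ and $F_0\neq0$. Nearby sections do not vanish on any component of $C_q$. The curves $C_q$ have arithmetic genus 0, so these sections modulo scalars form an open subscheme of the scheme of relative effective Cartier divisors. Near our point, $\{F_1=0\}$ is the fixed scheme of the involution $w\mapsto-w$, because the other fixed component $\{F_0=0\}$ is disjoint from it.

Choose disjoint small discs around the points $p_B$. Over the disc of a block of order $0$, $1$ or $2$, the family $\{C_q\}$ with its involution is analytically the pull-back of
\[ w^2=1,\qquad w^2=y,\qquad\text{or}\qquad w^2=y^2-\delta, \]
respectively. In the last case $\delta$ is one of two local coordinates on $U$. Giving a divisor is the same as giving its parts over the discs, and this is compatible with fixed schemes. Hence the pair $(Z,\{F_1=0\})$ is locally the product of a smooth factor and one local pair for each block. The space in the pair for $B$ is the closure of the set of divisors $\sum_{i\in B}m_ix_i$ on the local model, together with the images $p_i$. It is taken near $m_B/2$ times the fiber over the center, and it depends only on $v_B$ and $(m_i)_{i\in B}$.

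Define $\omega_v(B)$ as the sum of the multiplicities of those components of the local normal cone that lie over the locus where all $p_i$, $i\in B$, coincide. For $v\ge1$ we also require $p_i=0$, and for $v=2$ we require $\delta=0$. Put $\omega_v(B)=0$ for odd $m_B$. The normal cone of a product is the product of the normal cones. So the multiplicities of the components lying over the stratum add up to $\prod\omega_{v_B}(B)$. By the first paragraph there is locally at most one such component, namely $Z_\Gamma$. Finally, \eqref{bound} follows from the first paragraph applied to $\mu=(m_i)_{i\in B}$ and the pattern whose only non-empty block is $B$.
\end{proof}

\section{Computation of the multiplicities}\label{sec-mult}

For $A\subset I$ we define three polynomials in a variable $s$:
\begin{align*}
 G_0(A)&=\sum_{\text{set partitions of }A}\ \prod_{\text{blocks }B}\omega_0(B)\,s^{|B|-1},\qquad G_0(\emptyset)=1,\\
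 G_1(A)&=\sum_{A=B\sqcup A'}\omega_1(B)\,s^{|B|}\,G_0(A'),\\
 G_2(A)&=\sum_{A=B_1\sqcup B_2\sqcup A'}\omega_1(B_1)\,\omega_1(B_2)\,s^{|B_1|+|B_2|}\,G_0(A')\\
 &\qquad+2\sum_{A=B\sqcup A',\ B\ne\emptyset}\omega_2(B)\,s^{|B|+1}\,G_0(A').
\end{align*}
The decompositions in $G_1$ and $G_2$ are ordered. Let $G_{v,r}(A)$ be the coefficient of $s^r$ in $G_v(A)$. By \eqref{bound} it vanishes unless $m_A$ is even and $r\le m_A/2$.

The cycle $Z_0$ is invariant under scaling $F_0$ and $F_1$ separately. We may therefore give $y^az^b$ the weight $h+a\beta+b\gamma$ in $S_d$, and the weight $\alpha+a\beta+b\gamma$ in $S_{d-1}$, where $h$ is a new variable. The weights needed for $\chi_o$ are those with $h=0$.

\begin{lemma}\label{local}
For the push-forward of the components of $Z_0$ in lemma \ref{comp}, the value of $\langle\cdot\rangle$ is
\[ K_o(h,\alpha)=\sum_{A\sqcup A'=I}\ \sum_{r,r'\ge0}
 \frac{G_{o,r}(A)\,G_{2-o,r'}(A')\ \tau^{r-|A|}(-\tau)^{r'-|A'|}}
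 {(\xi_A+h)\prod_{j=-r'}^{r-1}(\xi_A+\alpha-\beta+j\tau)}, \]
where $\xi_A=\frac12(m_A\beta+m_{A'}\gamma)$.
\end{lemma}

\begin{proof}
We use remark \ref{equi} (2). The base is the space of the points $p_B$, that is, the part over $U$ of $L^k\times L^2$ in case (a) and of $L^k\times L$ in case (b). In case (a) we order the two blocks of order 1 and divide by 2.

At a fixed point, let $A$ index the $p_i$ lying at $y=0$, and $A'$ those lying at $z=0$. Let $r$ and $r'$ be the multiplicities of $D_\Gamma$ at these two points. Then $F_0$ has weight $\xi_A+h$, and $F_1/F_0$ lies in the span of the monomials $z^j/y^{j+1}$ with $-r'\le j<r$. This gives the denominator.

A block of order 0 has tangent weight $\tau$ at $y=0$ and $-\tau$ at $z=0$. For $o=1$, the ratio of $e(U)=-\tau^2$ to the tangent weights of $L^2$ is 1, and the two fixed points of $L^2$ over $q_1$ cancel the division by 2. For $o=2$ we have $e(U)=2\tau^2$. Thus the factor is $\frac12\cdot2\tau^2/\tau^2=1$ in case (a), and $2\tau^2/\tau=2\tau$ in case (b). Summing over all patterns gives the numerator.
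\end{proof}

Let $\Pi$ be the push-forward of the remaining components of $Z_0$. It is a cycle of dimension $t+3$ in $U\times\{0\}\times S_{d-1}$. Hence $\pi_o(\alpha)=\langle\Pi\rangle$ is independent of $h$, and has the form
\begin{equation}\label{pi}
 \pi_o(\alpha)=\frac{\text{polynomial}}{\prod_{j=0}^{d-1}(\alpha+j\beta+(d-1-j)\gamma)}.
\end{equation}
If $c\le d$, then $t+3>d+2$ and so $\Pi=0$.

Put $\theta_1=\frac12(\beta+\gamma)$ and $\theta_2=\beta$. The cycle $X'$ is invariant when $w$ has weight $\theta_o$ and all sections are scaled with weight $h$. This means $\alpha=\theta_o+h$. Let $V_o(h)=\langle X'\rangle$ for these weights; we compute it on the fiber over $q_o$. For $o=1$ the conic is a $\PP^1$ with coordinates of weights $\beta/2$ and $\gamma/2$. For $o=2$ it is a line pair, and lemma \ref{pair} applies. So
\[ V_1(h)=\Bigl(\frac2\tau\Bigr)^t\sum_{J\subset I}\frac{(-1)^{|J|}}{d\beta+h+m_J\tau/2},\qquad
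 V_2(h)=\Lambda\Bigl(\beta+\frac hd,\beta+\frac hd,\gamma+\frac hd\Bigr). \]
The push-forward of $Z_0$ is a flat limit of translates of $X'$, all of them invariant for these weights. By remark \ref{equi} (1),
\begin{equation}\label{key}
 V_o(h)=K_o(h,\theta_o+h)+\pi_o(\theta_o+h).
\end{equation}
This one identity determines both the numbers $\omega_v$ and the class of $\Pi$.

\begin{lemma}\label{rec}
For every non-empty $A$ with $m_A$ even,
\begin{align}
 \sum_{r\ge0}\frac{G_{0,r}(A)}{r!}&=\#\{J\subset A:m_J=m_A/2\},\label{r0}\\
 \sum_{r\ge0}\frac{2^r\,G_{1,r}(A)}{(2r-1)!!}&=2^{|A|},\label{r1}\\
 \sum_{r\ge1}\frac{G_{2,r}(A)}{(r-1)!}&=\sum_{J\subset A}|m_J-m_A/2|.\label{r2}
\end{align}
These equations determine $\omega_0(A)$, $\omega_1(A)$ and $\omega_2(A)$ by induction on $|A|$.
\end{lemma}

\begin{proof}
The last statement holds because $\omega_v(A)$ occurs with non-zero coefficient in the equation for $G_v$. As the $\omega_v$ are universal, we may assume $A=I$. We compare poles in $h$ in \eqref{key}. By \eqref{pi}, the last term of \eqref{key} has only simple poles. It is regular at $h=-d\gamma$ if $o=2$, and at $h=-d\beta$ if $o=1$.

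First take $o=2$ and the residue at $h=-d\gamma$. In lemma \ref{local} we have $j<r\le m_A/2$, so no factor of the product vanishes there, and only $A=\emptyset$ contributes. The residue of $K_2$ is therefore $(-\tau)^{-t}\sum_rG_{0,r}(I)/r!$. In $\Lambda$ only the first sum has a pole, with residue $(-\tau)^{-t}\#\{J:m_J=d\}$. This proves \eqref{r0}.

Next take $o=1$ and the residue at $h=-d\beta$. The factors of the product are $\xi_A+h+(j+\frac12)\tau$, and none of them vanishes there. So only $A=I$ contributes, and the residue of $K_1$ is $\tau^{-t}\sum_r2^rG_{1,r}(I)/(2r-1)!!$. That of $V_1$ is $(2/\tau)^t$, which proves \eqref{r1}.

Finally take $o=2$ and the coefficient of $(h+d\beta)^{-2}$. Again only $A=I$ contributes, giving $\tau^{1-t}\sum_{r\ge1}G_{2,r}(I)/(r-1)!$. For $V_2$ the coefficient is $\tau^{1-t}$ times
\[ d\cdot\#\{J:m_J=d\}+\sum_im_i\cdot\#\{J\not\ni i:\ d-m_i<m_J<d\}. \]
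This number can be rewritten as
\[ \sum_i\frac{m_i}2\sum_{J\not\ni i}\bigl(\sgn(m_J+m_i-d)-\sgn(m_J-d)\bigr)
 =\sum_J\frac{m_J-m_{I\setminus J}}2\,\sgn(m_J-d), \]
which is the right side of \eqref{r2}.
\end{proof}

\begin{remark}
Inclusion-exclusion over balanced subsets, as in \eqref{r0}, also governs the enumeration of weighted plane trees \cite{Ko} and of differentials with one zero and fixed residues \cite{GT}, \cite{CP}. We do not use those results.
\end{remark}

All the ingredients are now explicit, and we can state the main result.

\begin{theorem}\label{main}
Let $n\ge2$ and $d\ge1$, and let $\mu$ be any partition of $2d$ with $c\le3n-1$. Then $N_\mu$ is given by \eqref{sum}, with
\begin{align*}
 \chi_0&=\frac{\Lambda(\alpha,\beta,\gamma)}{|\Aut\mu|}\cdot d\gamma\prod_{j=1}^d\bigl(j\alpha+(d-j)\gamma\bigr)\bigl(j\beta+(d-j)\gamma\bigr),\\
 \chi_o&=\frac{K_o(0,\alpha)+V_o(\alpha-\theta_o)-K_o(\alpha-\theta_o,\alpha)}{|\Aut\mu|}\\
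 &\qquad\cdot\prod_{j=0}^d\bigl(j\beta+(d-j)\gamma\bigr)\prod_{j=0}^{d-1}\bigl(\alpha+j\beta+(d-1-j)\gamma\bigr)\qquad(o=1,2).
\end{align*}
The numbers $\omega_v$ entering $K_o$ are those determined by \eqref{r0}--\eqref{r2}. If $c\le d$, the last two terms in the numerator of $\chi_o$ cancel.
\end{theorem}

\begin{proof}
The products are the Euler classes of the fibers of $E$. So the first formula is lemma \ref{pair}. For the second we need the value of $\langle\cdot\rangle$ on the push-forward of $Z_0$, which is $K_o(0,\alpha)+\pi_o(\alpha)$. Setting $h=\alpha-\theta_o$ in \eqref{key} gives $\pi_o(\alpha)$. It vanishes for $c\le d$, since then $\Pi=0$.
\end{proof}

\begin{example}
Let $n=2$, $d=3$ and $\mu=(6)$, a case with $\Pi\ne0$. The recursions give $\omega_0=0$, $\omega_1=1$ and $\omega_2=2$. Putting $\alpha+\beta+\gamma=0$, one finds that each line pair contributes 6 to $P$, that $\chi_1=0$, and that the fixed point with $q=y^2$ contributes $3\gamma/(\gamma-\beta)$. The total is $18+9=27$, the classical number of sextactic points on a cubic.
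\end{example}

\section{Polynomial formulas}\label{sec-poly}

When $c\le d$, the transverse intersection points can be removed from the formula. Write $(\xi;\tau)_k=\prod_{j=0}^{k-1}(\xi-j\tau)$. For a series $\varphi$ in $u$ and $v$, let $\varphi[\xi,\xi';\tau]$ be the result of replacing each $u^kv^l$ by $(\xi;\tau)_k(\xi';\tau)_l$. We omit $\xi'$ if $v$ does not occur.

Introduce variables $T_2,T_3,\dots$, and put $T_1=1$. For $j=0,1,2$ let
\[ W_j=\sum_B\frac{\omega_j(B)}{|\Aut B|}\ u^{m_B/2}\,v^{m_B/2-|B|+1-j}\prod_{m\in B}T_m, \]
where $B$ runs over the multisets of positive integers having at least one part $\ge2$. By \eqref{bound}, each monomial in $T_2,T_3,\dots$ has a polynomial coefficient. Put
\[ H_{0,\tau}=e^{W_0/\tau},\qquad H_{1,\tau}=(1+W_1)\,e^{W_0/\tau},\qquad H_{2,\tau}=\bigl((1+W_1)^2+2\tau W_2\bigr)e^{W_0/\tau}. \]
Finally, let $\Theta_\tau=\exp(\sum_{m\ge2}T_mu^m/\tau)$, and for $a\ge0$ let
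\[ f_a(\alpha)=\Theta_{\alpha-\gamma}[d\alpha;\alpha-\gamma]\cdot(u^a\Theta_{\gamma-\alpha})[d\gamma;\gamma-\alpha]. \]

\begin{proposition}\label{poly}
Assume $c\le d$. Then $\chi_0$ and $\chi_o$, $o=1,2$, are the coefficients of $\prod_iT_{m_i}$ in
\[ f_0(\alpha)f_0(\beta)+\frac1{d\gamma}\sum_{a,b\ge1}(a+b)\,T_{a+b}\,f_a(\alpha)f_b(\beta) \]
and in
\[ H_{o,\tau}[d\gamma,\alpha+(d-1)\gamma;\tau]\cdot H_{2-o,-\tau}[d\beta,\alpha+(d-1)\beta;-\tau], \]
respectively. In particular, if the parts $m_i\ge2$ are fixed, then $N_\mu$ is a polynomial in $d$ for $d\ge c$.
\end{proposition}

\begin{proof}
We have $\Pi=0$. Divide the cycle of lemma \ref{comp} by $|\Aut\mu|$. This turns the sum over patterns into a sum over collections of multisets $B$. Each $B$ has weight $\omega_{v_B}(B)/|\Aut B|$, and repeated blocks of order 0 are divided by the usual factorials.

By \eqref{bound}, the only non-empty block made of 1's that can occur is $(1,1)$, of order 0. Its weight is 1 by \eqref{r0}. At such a block $F_0$ has a simple zero and $F_1$ is unrestricted. The factorial just undoes the ordering of these simple zeros, so we can forget these blocks.

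For each of the other blocks, we require $F_0$ to vanish at $p_B$ to order $k_B=m_B/2$, and $F_1$ to order $k_B-|B|+1-v_B$. The class of this condition is the push-forward of the top Chern class of the corresponding jet bundle. Consider a fixed point at which the total orders at $y=0$ are $k$ and $l$. Then the jets at $y=0$ contribute $(d\gamma;\tau)_k(\alpha+(d-1)\gamma;\tau)_l$, and there is a symmetric contribution from $z=0$. The tangent weights are those of lemma \ref{local}. The exponential formula now yields the second series.

This series also contains collections with $\sum k_B>d$, which come from no pattern. For them $S_d$ is a subbundle of the jet bundle, so the push-forward is divisible by $e(S_d)$. But the push-forward has degree $c$, whereas $e(S_d)$ has degree $d+1>c$. So these terms vanish.

The formula for $\chi_0$ follows in the same way from lemma \ref{pair}. Here $f_a$ generates the classes of forms on one line with prescribed multiple roots and an additional zero of order $a$ at the node. We divide by $d\gamma$ because the vanishing at the node is imposed on both lines. Terms that require more than $d$ zeros on one line vanish by the same degree argument.
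\end{proof}

For simple tangencies the local numbers have a closed form. The hypothesis $c\le d$ is then automatic.

\begin{corollary}\label{simple}
For all $n\ge2$ and $d\ge3n-1$, the number of smooth conics $(3n-1)$-fold tangent to $Y$ is given by \eqref{sum} with $\kappa=0$. The classes $\chi_0,\chi_1,\chi_2$ are the coefficients of $T^{3n-1}$ in the series of proposition \ref{poly}, where $T_2=T$, $T_m=0$ for $m\ge3$, and
\[ H_{j,\tau}=(1+Tu)^j\exp\frac1\tau\Bigl(T^2u^2v+\sum_{k\ge2}k\,T^{k-1}u^k\Bigr). \]
\end{corollary}

\begin{proof}
By \eqref{bound}, a block made of 1's and 2's has no 1's if its order is 1, has none or two if its order is 0, and cannot have order 2. We claim that the non-zero values on non-empty blocks are
\[ \omega_0(2,2)=2,\qquad\omega_0(2^a,1,1)=2\,(a+1)!\quad(a\ge0),\qquad\omega_1(2)=1. \]
It suffices to check that they satisfy \eqref{r0} and \eqref{r1} for the blocks just listed.

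For $A=(2^a)$, equation \eqref{r0} reads $0=0$ if $a$ is odd, and $(2b)!/b!^2=\binom{2b}b$ if $a=2b$. For $A=(2^a,1,1)$, sum over the number $b$ of blocks $(2,2)$. The left side of \eqref{r0} becomes
\[ 2\sum_{b\le a/2}\frac{a!\,(a-2b+1)}{b!\,(a-b+1)!}
 =2\sum_{b\le a/2}\left(\binom ab-\binom a{b-1}\right)=2\binom a{\lfloor a/2\rfloor}, \]
which is the number of balanced subsets. For $A=(2^a)$ with $a=2b$ or $a=2b+1$, the left side of \eqref{r1} is
\[ \frac{(2b)!}{b!}\cdot\frac{2^b}{(2b-1)!!}=2^{2b}\qquad\text{or}\qquad\frac{(2b+1)!}{b!}\cdot\frac{2^{b+1}}{(2b+1)!!}=2^{2b+1}, \]
respectively. This proves the claim. Hence $W_0=T^2u^2v+\sum_{k\ge2}kT^{k-1}u^k$, $W_1=Tu$ and $W_2=0$.
\end{proof}

\begin{example}
For $n=2$ we have $N_\mu=P$, and corollary \ref{simple} computes Gathmann's numbers. For $d=5$ and $(\alpha,\beta,\gamma)=(0,1,3)$, the line pairs contribute $-36384$ and the double lines $38399$. The sum is his value $2015$.

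For $n=3$, formula \eqref{sum} is an integral over the dual projective space, where the elementary symmetric functions of $\alpha,\beta,\gamma$ are the powers of the hyperplane class. Therefore $N_\mu=P(1,i,-i)$. Expanding the series of corollary \ref{simple} at these weights, a finite calculation that we do not reproduce, gives \eqref{eight}. Its first values are as follows.
\[ \begin{array}{|c|c|c|c|}\hline
 d&8&9&10\\ \hline
 N_\mu&64324112&6258626730&135503814600\\ \hline
\end{array} \]
For $d=8$ the line pairs contribute $49373440$ and the double lines $14950672$.
\end{example}

\begin{example}
For one point of contact of order 9 in $\PP^3$, lemma \ref{rec} gives the coefficients of $T_9$ in $W_0$, $W_1$ and $W_2$ as
\[ 2u^9,\qquad3u^5v^3+7u^6v^2+11u^7v+15u^8,\qquad12u^5v^2+32u^6v+36u^7. \]
Evaluating $P(1,i,-i)$ gives \eqref{nine} for $d\ge8$. Muratore's virtual number \cite{M} is $\frac{20331}4d^3-30294d^2+39852d$. It exceeds \eqref{nine} by exactly $\frac{21}4$ times the number $35d^3-200d^2+240d$ of lines having contact of order 5 with $Y$.
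\end{example}

\section{Application to the octic double solid}\label{sec-octic}

Let $Q$ be the double cover of $\PP^3$ branched along a general octic surface $Y$. It is a Calabi-Yau threefold. We measure the degree of curves in $Q$ by the pull-back of $\calO(1)$. An integral curve of degree 2 either covers a line twice or maps isomorphically onto a smooth conic.

\begin{corollary}
Exactly $128648224$ curves in $Q$ map isomorphically onto a smooth conic.
\end{corollary}

\begin{proof}
The surface $Y$ contains no conic, since $E$ is globally generated of rank $17>8$. So a smooth conic lifts to $Q$ if and only if all its contact orders with $Y$ are even, and in that case it has two lifts. By lemma \ref{enum} the only such type that occurs is $(2^8)$. By \eqref{eight} there are $64324112$ conics of this type.
\end{proof}

\begin{remark}
Mirror symmetry gives the instanton number $128834912$ in degree 2 \cite{KT}. Katz \cite{Ka} asked for a geometric verification, and pointed out that the rational curves of degree 2 include a family of positive dimension. This family consists of the inverse images of the tritangent lines of $Y$. The corollary leaves $186688$ to be accounted for by it.

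A Chern class calculation, omitted here, shows that the curve of tritangents has Euler characteristic $-300736$, and that $114048$ of its members give cuspidal curves. Thus $186688=300736-114048$ is minus the Euler characteristic of the family, with the cuspidal members counted twice. We offer this only as a numerical check on \eqref{eight}; we have not proved that the family contributes in this way.
\end{remark}

\end{document}
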